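\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\IQ{{\mathbb Q}}
\def\IZ{{\mathbb Z}}
\def\IH{{\mathbb H}}
\def\IF{{\mathbb F}}
\def\FI{{\mathrm{FI}}}
\def\fa{{\mathfrak a}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title[Homological Stability for Cartesian Powers]{Homological Stability for Homotopy Automorphisms of Cartesian Powers}
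\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove homological stability, in a linear range, for the homotopy automorphisms of the Cartesian powers of a simply connected space. It holds integrally for every Postnikov piece of finite type and rationally for every rationally elliptic finite complex. It fails in degree one for a rationally hyperbolic finite complex. This addresses the analogue for spaces of a conjecture of Randal-Williams and Wahl on direct products of groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a simply connected space of finite type and let $X^n$ be its $n$-th Cartesian power. We write $\aut(X^n)$ for the monoid of homotopy self-equivalences of $X^n$ and $\cE(X^n)$ for its group of components. Multiplying with the identity of $X$ defines the stabilization map
$$\sigma:\aut(X^n)\rightarrow \aut(X^{n+1}),\qquad f\mapsto f\times \id_X.$$
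We ask whether the homology of the classifying space $B\aut(X^n)$, which classifies fibrations with fiber $X^n$, is eventually independent of $n$. We call $X$ a \emph{Postnikov piece} if only finitely many of its homotopy groups are non-zero. For these spaces the answer is always positive.

\begin{THMA}
Let $X$ be a simply connected Postnikov piece with finitely generated homotopy groups. There is a constant $c=c(X)$ such that
$$\sigma_*:H_i(B\aut(X^n);\IZ)\rightarrow H_i(B\aut(X^{n+1});\IZ)$$
is an isomorphism for $n\geq c(i+1)$. The same holds for the groups $\cE(X^n)$.
\end{THMA}

A simply connected finite complex is \emph{rationally elliptic} if almost all of its homotopy groups are finite, and \emph{rationally hyperbolic} otherwise. Simply connected homogeneous spaces of compact Lie groups are rationally elliptic, and so are simply connected biquotients.

\begin{THMB}
Let $X$ be a simply connected, rationally elliptic finite complex. There is a constant $c=c(X)$ such that
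$$\sigma_*:H_i(B\aut(X^n);\IQ)\rightarrow H_i(B\aut(X^{n+1});\IQ)$$
is an isomorphism for $n\geq c(i+1)$. The same holds for the groups $\cE(X^n)$.
\end{THMB}

Ellipticity cannot be omitted, even though Theorem A applies to every Postnikov section of a finite complex.

\begin{THMC}
Let $X=(S^3\vee S^5)\times \IH P^2$. For every $n\geq 1$ the map
$$\sigma_*:H_1(B\aut(X^{n-1});\IQ)\rightarrow H_1(B\aut(X^{n});\IQ)$$
is not surjective, and its target has dimension at least $n$.
\end{THMC}

For groups in place of spaces the question was raised by Randal-Williams and Wahl. They conjecture homological stability for automorphism groups of direct products of finitely generated groups \cite[Section 5.5]{rww}, and Gandini and Wahl proved it for right-angled Artin groups \cite{gw}. For an Eilenberg--Mac Lane space, Theorem A follows from twisted stability for general linear groups \cite{dwyer,vdk}. We know of no earlier result that covers arbitrary $k$-invariants. Berglund and Zeman \cite{bz} describe the rational cohomology of $B\aut(X^n)$ for each fixed $n$ when $X$ is a finite complex. Lindell and Saleh \cite{ls} prove representation stability for the rational homotopy groups of automorphisms of wedge sums and connected sums.

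We make no claim about the conjecture for groups, and we do not compute the constant $c$. We also leave open whether stability fails for every rationally hyperbolic complex.

\subsection*{Outline of the argument}
We let $\aut(X^n)$ act on the homotopy groups of $X^n$ in a fixed range of degrees, with image $\Gamma_n$. We then regard the homology of the fiber of $B\aut(X^n)\to B\Gamma_n$ as a coefficient system for $\Gamma_n$. This is how Berglund--Madsen \cite{bm} and Grey \cite{grey} treat connected sums of products of spheres. There the quotient is a classical group, for which twisted stability is known. Here $\Gamma_n$ depends on the $k$-invariants of $X$, and there is no list of the groups that occur. Already for $X=S^5$ its index in $GL_n(\IZ)$ tends to infinity.

In Section \ref{sec:fi} we introduce a class of $\FI$-spaces, which we call linear, whose twisted homology is presented in a linear range. The class is closed under fibrations. In Section \ref{sec:coset} we show that an $\FI$-group is linear if its coset complexes are acyclic in a linear range. By a theorem of Charney this applies to congruence subgroups.

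The main step is Section \ref{sec:gamma}. We use cyclic maps to construct an ideal $\fa$ such that $\Gamma_n$ contains the full congruence subgroup of level $\fa$. Modulo $\fa$, each column of an element of $\Gamma_n$ has a bounded number of non-zero entries. This suffices to prove that the coset complexes of the quotient are highly connected, without identifying the quotient. Section \ref{sec:fiber} treats the fiber. In Section \ref{sec:stab} we deduce Theorems A and B, and we prove Theorem C by means of a determinant.

\section{FI-modules and linear FI-spaces}\label{sec:fi}

Let $\FI$ be the category of finite sets and injections. An $\FI$-module, $\FI$-group or $\FI$-space is a functor $S\mapsto M_S$ from $\FI$ to abelian groups, groups or pointed spaces. Let $\mathsf P(m)$ be the free $\FI$-module on one generator of degree $m$. A module is \emph{induced} if it has the form $S\mapsto\bigoplus_{T\subset S}W_T$ for a functor $W$ on finite sets and bijections. The shift is $(\Sigma M)_S=M_{S\sqcup *}$. We write $KM$ and $\Delta M$ for the kernel and cokernel of $M\to\Sigma M$.

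For a non-negatively graded chain complex $C$ of $\FI$-modules, let $\cK(C)_S$ be the total complex of the cube $T\mapsto C_{S\setminus T}$, $T\subset S$, with $C_{S\setminus T}$ shifted up by $|T|$. Its homology $\IH_k(C)_S$ is the $\FI$-homology of $C$ \cite{ce,gl}. Let $t_k(C)$ be the supremum of $|S|$ over the sets with $\IH_k(C)_S\neq 0$, and $-1$ if there are none. For a module $M$ put
$$\rho(M)=\max\{0,t_0(M),t_1(M)\}.$$
Induced modules have no $\FI$-homology in positive degrees. It follows that $\rho(M)\leq m$ if and only if $M$ is the cokernel of a map of induced modules generated in degrees $\leq m$. These can be taken to be sums of modules $\mathsf P(l)$ with $l\leq m$. We use the following results.

\begin{thm}\label{thm:fi}\mbox{}
\begin{enumerate}
\item \cite[Theorem A]{cefn} Submodules of finitely generated $\FI$-modules are finitely generated.
\item \cite[Theorem A]{ce} Every $\FI$-module satisfies $t_k(M)\leq 2\rho(M)+k$.
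\item \cite[Theorem 5]{gl} Every complex $C$ satisfies $t_0(H_kC)\leq 2t_k(C)+1$ and $t_1(H_kC)\leq 2\max\{t_k(C),t_{k+1}(C)\}+2$.
\item \cite[Theorem A]{nagpal} If $M$ is finitely generated and $a$ is large, then $\Sigma^aM$ has a finite filtration whose quotients are induced modules, each generated in a single degree.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:shift}
Suppose that $\rho(M)\leq m$.
\begin{enumerate}
\item We have $\rho(\Sigma M)\leq m$. If $m=0$ then $\Delta M=0$, and otherwise $\rho(\Delta M)\leq m-1$.
\item We have $(KM)_S=0$ for $|S|>2m+1$.
\item If the symmetric groups act trivially on $M$, then $M_n\to M_{n+1}$ is an isomorphism for $n\geq m$.
\end{enumerate}
\end{lem}

\begin{proof}
The functors $\Sigma$ and $\Delta$ are right exact and $\Sigma \mathsf P(l)=\mathsf P(l)\oplus \mathsf P(l-1)^{\oplus l}$. This gives (1).

The complex $C=(M\to \Sigma M)$ in degrees $1$ and $0$ has $t_1(C)\leq m$. By Theorem \ref{thm:fi}(3), its first homology $KM$ is generated in degrees $\leq 2m+1$. Non-bijective injections act on $KM$ by zero, which gives (2).

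Taking coinvariants for the symmetric groups is a right exact functor to graded $\IZ[t]$-modules that sends $\mathsf P(l)$ to $t^l\IZ[t]$. In the situation of (3), $\bigoplus_nM_n$ is therefore a $\IZ[t]$-module presented in degrees $\leq m$.
\end{proof}

A \emph{module} over an $\FI$-group $G$ is an $\FI$-module $M$ with actions of $G_S$ on $M_S$ that are compatible with injections. A \emph{local system} on a connected $\FI$-space $B$ is a module over $\pi_1B$.

\begin{defi}
A connected $\FI$-space $B$ is \emph{linear} if there is a constant $c$ such that
\begin{equation}\label{eq:lin}
\rho(H_q(B;M))\leq c\,(q+\rho(M)+1)
\end{equation}
for all $q$ and all local systems $M$. An $\FI$-group is linear if its classifying space is.
\end{defi}

After changing $c$, condition \eqref{eq:lin} is equivalent to
\begin{equation}\label{eq:lin2}
t_k(C_*(B;M))\leq c\,(k+\rho(M)+1)\quad\text{for all $k$ and $M$}.
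\end{equation}
Indeed, \eqref{eq:lin2} implies \eqref{eq:lin} by Theorem \ref{thm:fi}(3). The converse follows from Theorem \ref{thm:fi}(2) and the spectral sequence $\IH_s(H_qC)\Rightarrow \IH_{s+q}(C)$.

\begin{prop}\label{prop:ext}
Let $F\to E\to B$ be a fibration of connected $\FI$-spaces. If $F$ and $B$ are linear, then so is $E$.
\end{prop}

\begin{proof}
The complex $C_*(E;M)$ is naturally quasi-isomorphic to the chains of $B$ with coefficients in the chains of the fibers. Filtering the coefficients by their truncations gives a filtration of complexes of $\FI$-modules, with quotients $C_*(B;H_q(F;M))[q]$. Hence
$$t_k(C_*(E;M))\leq \max_{q\leq k}\ t_{k-q}\big(C_*(B;H_q(F;M))\big).$$
Apply \eqref{eq:lin2} to $B$ and then \eqref{eq:lin} to $F$.
\end{proof}

The next proposition is a twisted and quantitative form of a finiteness result of Kupers and Miller \cite{km}. Note that \eqref{eq:lin} for an Eilenberg--Mac Lane $\FI$-space depends only on its homotopy group as an $\FI$-module.

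\begin{prop}\label{prop:em}
If $A$ is a finitely generated $\FI$-module and $j\geq 1$, then $K(A,j)$ is linear.
\end{prop}

\begin{proof}
For any complex $C$, the complex $\cK(C)_{S\sqcup *}$ is the cone of $\cK(C)_S\to\cK(\Sigma C)_S$. So $t_k(C)\leq \max\{t_k(\Sigma C),t_{k-1}(C)\}+1$, and by induction
$$t_k(C)\leq k+1+\max_{l\leq k}t_l(\Sigma C).$$
Since $\rho(\Sigma M)\leq\rho(M)$, an $\FI$-space is linear as soon as its shift is. By Theorem \ref{thm:fi}(4) and Proposition \ref{prop:ext} we may thus assume that $A_S=\bigoplus_{T\subset S,\,|T|=d}W_T$.

Let $Z_T$ be the standard simplicial model of $K(W_T,j)$, which has one vertex. Then $K(A,j)_S=\prod_TZ_T$. We apply the shuffle map to the normalized chains of the universal covers of the $Z_T$. It shows that $C_*(K(A,j);M)$ is naturally quasi-isomorphic to a complex whose $i$-th term is $I_i\otimes M$, where
$$(I_i)_S=\Big(\bigotimes_{T\subset S,\,|T|=d}C_*(Z_T)\Big)_i.$$
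In each summand at most $i$ factors have positive degree, and the others are $\IZ$. Sorting the summands by the union of the corresponding sets $T$ shows that $I_i$ is induced and generated in degrees $\leq di$.

Consequently $I_i\otimes\mathsf P(l)$ is induced and generated in degrees $\leq di+l$. By right exactness $\rho(I_i\otimes M)\leq di+\rho(M)$. Theorem \ref{thm:fi}(2) now gives
$$t_k(C_*(K(A,j);M))\leq \max_{i\leq k}\ t_{k-i}(I_i\otimes M)\leq 2dk+2\rho(M)+k.\qedhere$$
\end{proof}

\section{Coset complexes and Charney's acyclicity theorem}\label{sec:coset}

Let $G$ be an $\FI$-group whose structure maps are injective. Its \emph{coset complex} $\cC(G)_S$ is given by
$$\cC_k(G)_S=\bigoplus_{T\subset S,\,|T|=k}\IZ[G_S/G_{S\setminus T}].$$
After ordering $S$, the differential is the alternating sum of the projections obtained by removing an element from $T$. The proof of the following criterion is an induction on the degree of the coefficients, as in \cite{dwyer,vdk}. A closely related result is due to Miller, Patzt and Petersen \cite{mpp}.

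\begin{prop}\label{prop:coset}
Suppose there is an $a\geq 1$ such that $H_k(\cC(G)_S)=0$ whenever $|S|\geq a(k+1)$. Then $G$ is linear.
\end{prop}

\begin{proof}
For a $G$-module $M$ and $J\subset S$, define a complex of $G_S$-modules by
$$\cC^J_k(M)_S=\bigoplus_{T\subset S,\,|T|=k}\Ind_{G_{S\setminus T}}^{G_S}M_{(S\setminus T)\cup J}.$$
It is exact in $M$. We claim that if $\rho(M)\leq m$, then for all $J$
\begin{equation}\label{eq:claim}
H_k(\cC^J(M)_S)=0\quad\text{for }|S|\geq a(k+1)+2m+2.
\end{equation}
For $J=S$ this follows from the hypothesis, because $\cC^S(M)_S\cong \cC(G)_S\otimes M_S$.

Let $j\in S\setminus J$ and $S'=S\setminus j$. The map $\cC^J(M)_S\to\cC^{J\cup j}(M)_S$ is an isomorphism on the summands with $j\notin T$. On the others it is induced by $M\to \Sigma M$. Its kernel and cokernel are therefore
$$\Ind_{G_{S'}}^{G_S}\cC^J(KM)_{S'}[1]\qquad\text{and}\qquad \Ind_{G_{S'}}^{G_S}\cC^J(\Delta M)_{S'}[1].$$
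In degree $k$ the kernel involves $KM$ only on sets with at least $|S|-k>2m+1$ elements. It vanishes there by Lemma \ref{lem:shift}(2). The cokernel has no homology in degree $k+1$, by Lemma \ref{lem:shift}(1) and induction on $m$. So the map is injective on $H_k$. Adding the elements of $S\setminus J$ one at a time embeds $H_k(\cC^J(M)_S)$ in $H_k(\cC^S(M)_S)=0$. This proves \eqref{eq:claim}.

By Shapiro's lemma, $\IH_k(C_*(G;M))_S$ is the $k$-th hyperhomology of $G_S$ with coefficients in $\cC^\emptyset(M)_S$. It vanishes in the range \eqref{eq:claim}, which gives \eqref{eq:lin2}.
\end{proof}

For a two-sided ideal $I$ of a ring $R$, write $GL_S(R,I)$ for the kernel of $GL_S(R)\to GL_S(R/I)$. We need two results on these groups. If $R$ is finitely generated as an abelian group, then it satisfies Bass's stable range condition $SR_3$, and both results are stated for this case.

\begin{thm}[{Bass \cite[Chapter V, 3.3 and 3.5]{bass}}]\label{thm:bass}
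Let $R$ be finitely generated as an abelian group and let $|S|\geq 3$. Then $GL_S(R,I)$ acts transitively on the unimodular columns that are congruent modulo $I$ to a given standard basis vector.
\end{thm}

\begin{thm}[{Charney \cite[Theorem 3.5]{charney}, in the form of \cite[Section 5]{cmnr}}]\label{thm:charney}
Let $R$ be finitely generated as an abelian group and let $I$ be a proper two-sided ideal. Then $H_k(\cC(GL(R,I))_S)=0$ for $|S|>2k+1$.
\end{thm}

\section{On the action on homotopy groups}\label{sec:gamma}

From now on $X$ is a space as in Theorem A or Theorem B. In the first case choose $D\geq 2$ such that $\pi_k(X)=0$ for $k>D$. In the second case choose $D\geq\max\{2,\dim X\}$ such that $\pi_k(X)$ is finite for $k>D$. Put
$$\pi=\bigoplus_{k\leq D}\pi_k(X),$$
a finitely generated abelian group. Since $X$ is simply connected, we may ignore base points when we pass to homotopy classes.

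\begin{lem}\label{lem:whitehead}
A self-map of $X^n$ that induces an automorphism of $\pi^n$ is a homotopy equivalence.
\end{lem}

\begin{proof}
For a Postnikov piece this is Whitehead's theorem. Otherwise the map is $D$-connected. It is therefore injective on the finite-dimensional space $H^k(X^n;\IF_p)$ for $k\leq D$, and hence bijective on it. By the K\"unneth formula these degrees generate the cohomology ring. So the map is surjective, and hence bijective, on $H^*(X^n;\IF_p)$ for every prime $p$.
\end{proof}

Call an $n\times m$ matrix over $\End(\pi)$ \emph{realizable} if it is induced by a map $X^m\to X^n$. Products of realizable matrices are realizable, and a matrix is realizable if and only if its rows are. In particular we may permute or repeat variables and set variables equal to zero. By Lemma \ref{lem:whitehead}, the invertible realizable matrices form a group. It is the image
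$$\Gamma_S\subset GL_S(\End(\pi))$$
of $\cE(X^S)$. These groups form an $\FI$-group that contains the permutation matrices. We write $\iota_i$ and $p_i$ for the standard columns and rows.

\subsection{The ideal of cyclic maps}
Define
$$\fa=\{a\in\End(\pi)\mid (x,y)\mapsto ax+y\text{ is realizable}\}.$$
This is the version on homotopy groups of the cyclic maps of Varadarajan \cite{var}. They play the part that central endomorphisms play in the theory of direct decompositions of groups \cite{fitting}. Let $\Lambda\subset\End(\pi)$ be the subring generated by the entries of all elements of all $\Gamma_S$. It is finitely generated as an abelian group.

\begin{lem}\label{lem:ideal}
The set $\fa$ is a two-sided ideal of $\Lambda$, and $GL_S(\Lambda,\fa)\subset\Gamma_S$.
\end{lem}

\begin{proof}
The expression $ax+(a'x+y)$ shows that $\fa$ is closed under sums. For $a\in\fa$ the matrix $\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$ lies in $\Gamma_2$. Hence $a\in\Lambda$, and the second row of the inverse shows that $-a\in\fa$.

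Suppose that $A$ has entries in $\fa$ and that $B$ is realizable. Then $A+B$ is realizable, since its $i$-th row is the composite $a_{i1}x_1+(a_{i2}x_2+(\cdots+(Bx)_i))$. This gives $GL_S(\Lambda,\fa)\subset\Gamma_S$, once we know that $\fa$ is an ideal. It also shows that $A$ has entries in $\fa$ if and only if the block matrix $(A\ \ 1)$ is realizable.

For such a square matrix $A$ and $g\in\Gamma_S$, the matrices
$$(Ag\ \ 1)=(A\ \ 1)\diag(g,1)\qquad\text{and}\qquad (gA\ \ 1)=g\,(A\ \ 1)\diag(1,g^{-1})$$
are realizable. Taking $A$ with a single non-zero entry shows that $\fa$ is closed under multiplication on either side by the entries of $g$.
\end{proof}

Put $\bar\Lambda=\Lambda/\fa$, which may be the zero ring. We obtain an extension of $\FI$-groups
\begin{equation}\label{eq:ext}
1\to N_S\to\Gamma_S\to Q_S\to 1,
\end{equation}
where $N_S=GL_S(\Lambda,\fa)$ and $Q_S$ is the image of $\Gamma_S$ in $GL_S(\bar\Lambda)$.

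\begin{example}
If $X$ is an H-space, then $1\in\fa$ and $Q_S$ is trivial. For $X=S^5$ and $D=5$, the Whitehead square has order two, so $\fa=2\IZ$. The next lemma then shows that $\Gamma_n$ consists of the elements of $GL_n(\IZ)$ that reduce to permutation matrices modulo $2$.
\end{example}

\subsection{The quotient}
Choose $r$ such that the finitely generated abelian group $\bar\Lambda$ is not a direct sum of more than $r$ non-zero subgroups.

\begin{lem}\label{lem:support}
For $g\in Q_S$ and $i\in S$, the column $g\iota_i$ and the row $p_ig^{-1}$ vanish outside a common subset of $S$ with at most $r$ elements.
\end{lem}

\begin{proof}
Lift $g$ to $\tilde g\in\Gamma_S$ and put $e=\tilde g\iota_ip_i\tilde g^{-1}$. The map
$$\pi^S\oplus\pi^S\to\pi^S,\qquad (x,y)\mapsto ex+(1-e)y,$$
is realizable. Indeed, it takes the $i$-th coordinate from $\tilde g^{-1}x$ and the others from $\tilde g^{-1}y$, and then applies $\tilde g$. For $k\neq l$, substitute $x=\iota_lu+\iota_kv$ and $y=\iota_kv$, and take the $k$-th coordinate. The result is $e_{kl}u+v$. Hence $e_{kl}\in\fa$, and the reduction $\bar e$ is diagonal.

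The image $\bigoplus_k\bar e_{kk}\bar\Lambda$ of $\bar e$ equals $g\iota_i\bar\Lambda\cong\bar\Lambda$. So at most $r$ of the entries $\bar e_{kk}$ are non-zero. Finally, $g\iota_i=\bar e\,g\iota_i$ and $p_ig^{-1}=p_ig^{-1}\bar e$.
\end{proof}

\begin{lem}\label{lem:sat}
If $T\subset S$ and $|T|\geq 2$, then $Q_S\cap GL_T(\bar\Lambda)=Q_T$.
\end{lem}

\begin{proof}
We may assume that $T=S\setminus s$. Let $g\in\Gamma_S$ lift an element $h\oplus 1$ of the intersection. The column $g\iota_s$ is unimodular over $\Lambda$ and congruent to $\iota_s$. By Theorem \ref{thm:bass} we can multiply $g$ on the left by an element of $N_S$ so that $g\iota_s=\iota_s$. Then $g$ is block triangular, so its $T\times T$ block is invertible. This block is realizable, so it lies in $\Gamma_T$, and it reduces to $h$.
\end{proof}

\begin{prop}\label{prop:Q}
We have $H_k(\cC(Q)_S)=0$ for $|S|\geq (r+3)(k+1)$.
\end{prop}

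\begin{proof}
Let $Y_S$ be the simplicial complex whose simplices are the sets
$$\{(i,g\iota_i,p_ig^{-1})\mid i\in I\},\qquad g\in Q_S,\quad\emptyset\neq I\subset S.$$
The vertices $\bar i=(i,\iota_i,p_i)$ span a simplex $\bar S$. By Lemma \ref{lem:sat}, the stabilizer of its face $\bar I$ is $Q_{S\setminus I}$ when $|I|\leq|S|-2$. So in degrees $\leq|S|-2$ the complex $\cC(Q)_S$ is the augmented chain complex of $Y_S$, shifted up by one. It suffices to show that the inclusion of the $(k-1)$-skeleton of $Y_S$ is null-homotopic for $k\geq1$.

Let $\tau=\{(i,v_i,\phi_i)\mid i\in I\}$ be a simplex with at most $k$ vertices, given by $g\in Q_S$. Let $\supp\tau$ be the union of $I$ with the supports of the $v_i$ and $\phi_i$. By Lemma \ref{lem:support} it has at most $k(r+1)$ elements. We claim:
\begin{equation}\label{eq:star}
\text{if $L\subset S\setminus\supp\tau$ and $|L|\leq k$, then $\tau\cup\bar L$ is a simplex.}
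\end{equation}
Let $I'=\{i'\mid i\in I\}$ be a copy of $I$ disjoint from $S$. Let $s$ be the permutation matrix that exchanges each $i$ with $i'$. Since $g$ is the identity on the new coordinates, the element $h=gsg^{-1}$ of $Q_{S\sqcup I'}$ is
$$h=1+\sum_{i\in I}(\iota_{i'}-v_i)(\phi_i-p_{i'}).$$
By Lemma \ref{lem:sat}, $h$ lies in $Q_{\supp\tau\sqcup I'}$, and so does $hs$. Moreover $hs\,\iota_i=v_i$ and $p_i(hs)^{-1}=\phi_i$ for $i\in I$. There is an injection $I'\to S\setminus(\supp\tau\cup L)$, because $|S|\geq k(r+3)$. It carries $hs$ to an element of $Q_{S\setminus L}$ that sends $\bar I$ to $\tau$. This element fixes $\bar L$, which proves \eqref{eq:star}.

For each such $\tau$ choose $w(\tau)\in S\setminus\supp\tau$. Send the barycenter of $\tau$ to the vertex $\overline{w(\tau)}$. This defines a map from the barycentric subdivision of the $(k-1)$-skeleton to the simplex $\bar S$. We construct a homotopy from the inclusion to this map.

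For a chain $\tau_0\subsetneq\dots\subsetneq\tau_m$, triangulate its product with $[0,1]$ by the simplices
$$[(\tau_0,0),\dots,(\tau_l,0),(\tau_l,1),\dots,(\tau_m,1)].$$
Send $(\tau,0)$ to the barycenter of $\tau$ and $(\tau,1)$ to $\overline{w(\tau)}$. The elements $w(\tau_l),\dots,w(\tau_m)$ lie outside $\supp\tau_l$. By \eqref{eq:star}, the images of the vertices lie in one simplex of $Y_S$, so we can extend affinely.
\end{proof}

\section{On the automorphisms acting trivially on homotopy groups}\label{sec:fiber}

Let $P_k$ be the $k$-th Postnikov section of $X$ and put $P=P_D$. Let $\cE'_S\subset\cE(P^S)$ be the image of $\cE(X^S)$, and let $U_S$ be the kernel of $\cE'_S\to\Gamma_S$. We write $B_S$ and $F_S$ for the classifying spaces of the unions of components of $\aut(P^S)$ that correspond to $\cE'_S$ and $U_S$. They fit into a homotopy fibration of $\FI$-spaces
\begin{equation}\label{eq:fib}
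F_S\to B_S\to B\Gamma_S.
\end{equation}
If $X$ is a Postnikov piece, then $B_S\simeq B\aut(X^S)$.

\begin{lem}\label{lem:coh}
Let $Z$ be a connected CW complex of finite type and let $A$ be a finitely generated abelian group. Then $S\mapsto H^q(Z^S;A^S)$ is a finitely generated $\FI$-module. Here injections act by the projections on $Z^S$ and by the inclusions on $A^S$.
\end{lem}

\begin{proof}
We may assume that $Z$ has one $0$-cell. A $q$-cell of $Z^S$ has positive dimension in at most $q$ coordinates. So the module of cellular $q$-cochains is finitely generated, in degrees $\leq q+1$. Apply Theorem \ref{thm:fi}(1).
\end{proof}

\begin{prop}\label{prop:fiber}
The $\FI$-group $U$ and the $\FI$-space $F$ are linear.
\end{prop}

\begin{proof}
Write $\pi_k=\pi_k(X)$, and model $P_k\to P_{k-1}$ by a principal $K(\pi_k,k)$-bundle. Let $U^k_S$ be the kernel of $U_S\to\cE(P_k^S)$. Then $U^1=U$ and $U^D=1$. Gauge transformations define a homomorphism of $\FI$-groups
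$$H^k(P_{k-1}^S;\pi_k^S)\to\cE(P_k^S).$$
Its image contains every class that is the identity on $P_{k-1}^S$ and on $\pi_k^S$. Indeed, such a class is represented by a map over $P_{k-1}^S$, which differs from the identity by an element of $H^k(P_k^S;\pi_k^S)$. This element comes from the base, by the exact sequence
$$H^k(P_{k-1}^S;\pi_k^S)\to H^k(P_k^S;\pi_k^S)\to\Hom(\pi_k^S,\pi_k^S).$$
So $U^{k-1}/U^k$ is a subquotient of the module $H^k(P_{k-1}^S;\pi_k^S)$, and it is finitely generated by Lemma \ref{lem:coh}. Propositions \ref{prop:ext} and \ref{prop:em} show that $U$ is linear.

For the higher homotopy groups we use the tower of $\FI$-spaces $\map(P^S,P_k^S)$, based at the canonical maps. Its fibers are the spaces $\map(P^S,K(\pi_k^S,k))$. For $j\geq1$ it filters the module $\pi_{j+1}(F_S)=\pi_j(\aut(P^S))$ by subquotients of the modules
$$H^{k-j}(P^S;\pi_k^S),\qquad 2\leq k\leq D.$$
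Hence $\pi_{j+1}(F)$ is a finitely generated $\FI$-module, and it vanishes for $j>D$. Now apply Propositions \ref{prop:ext} and \ref{prop:em} to the finite Postnikov tower of $F$, whose first stage is $BU$.
\end{proof}

\section{Homological stability}\label{sec:stab}

\subsection{An algebraic stability result}

\begin{prop}\label{prop:gamma}
The $\FI$-group $\Gamma$ is linear.
\end{prop}

\begin{proof}
The group $N_S$ depends only on the non-unital ring $\fa$. It is therefore the congruence subgroup $GL_S(\IZ\oplus\fa,\fa)$ of the ring obtained by adjoining a unit, in which $\fa$ is a proper ideal. By Theorem \ref{thm:charney} and Proposition \ref{prop:coset}, $N$ is linear. By Propositions \ref{prop:Q} and \ref{prop:coset}, $Q$ is linear. Apply Proposition \ref{prop:ext} to \eqref{eq:ext}.
\end{proof}

\begin{prop}\label{prop:main}
There is a constant $c$ such that $H_i(B_n;\IZ)\to H_i(B_{n+1};\IZ)$ and $H_i(\cE'_n;\IZ)\to H_i(\cE'_{n+1};\IZ)$ are isomorphisms for $n\geq c(i+1)$.
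\end{prop}

\begin{proof}
Propositions \ref{prop:fiber} and \ref{prop:gamma} show that the fiber and the base of \eqref{eq:fib} are linear. Hence $B$ is linear, and in the same way $\cE'$ is linear. The constant module has $\rho(\IZ)=0$, so $\rho(H_i(B;\IZ))\leq c(i+1)$, and likewise for $\cE'$.

A permutation of $S$ acts on the monoid defining $B_S$ by conjugation with an invertible element of that monoid. It therefore acts trivially on $H_i(B_S;\IZ)$ and on $H_i(\cE'_S;\IZ)$. The claim follows from Lemma \ref{lem:shift}(3).
\end{proof}

\subsection{Postnikov pieces and elliptic complexes}

\begin{proof}[Proof of Theorem A]
Here $P\simeq X$, so this is Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $X$ to be a Kan complex and $P$ to be its $(D+1)$-coskeleton. The coskeleton is a simplicial functor that preserves products. It gives a map of $\FI$-monoids $\aut(X^S)\to\aut(P^S)$, and hence a map of $\FI$-spaces
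$$B\aut(X^S)\to B_S,$$
which is surjective on fundamental groups.

Since $\map(P^S,P^S)\simeq\map(X^S,P^S)$, the homotopy fiber of the map of monoids is a union of components of the space of lifts of $X^S\to P^S$ to $X^S$. The space $X^S$ has the homotopy type of a finite complex, and the fiber of $X^S\to P^S$ is connected with finite homotopy groups. By obstruction theory the space of lifts has finitely many components, and all of its homotopy groups are finite.

So the homotopy fiber of $B\aut(X^S)\to B_S$ is connected with finite homotopy groups, and it is rationally acyclic. Also $\cE(X^S)\to\cE'_S$ has finite kernel. Both maps are therefore isomorphisms on rational homology, and Proposition \ref{prop:main} applies.
\end{proof}

\subsection{A hyperbolic complex without stability}
We construct homomorphisms $\cE(X^n)\to\IQ$ from the logarithm of a determinant. They are modeled on Morita's traces for derivations of a free Lie algebra \cite{morita}.

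\begin{proof}[Proof of Theorem C]
Put $W=S^3\vee S^5$ and $C=\IH P^2$. The integral cohomology of $X^n$ has bases $x_i$, $c_i$ and $z_i$, $1\leq i\leq n$, in degrees $3$, $4$ and $5$. A class of degree $4$ has cube zero only if it is a multiple of some $c_i$. A class of degree $3$ annihilates a non-zero class of degree $5$ only if it is a multiple of some $x_i$. So every self-equivalence acts by signed permutations on the $c_i$ and on the $x_i$.

From now on homology has rational coefficients. Let $\tilde W$ be the $3$-connected cover of $W$. It is a principal $K(\IZ,2)$-bundle over $W$, so its homology is a module over $H_*(K(\IZ,2))=\IQ[u]$. The Serre spectral sequence gives
$$H_*(\tilde W)=\IQ\oplus\IQ[u]\,\zeta,$$
where $\zeta$ is the class of $S^5$.

The $3$-connected cover of $X^n$ is $\tilde W^n\times C^n$. Its homology is a module over
$$R=\IQ[u_1,\dots,u_n]\otimes\IQ[c_1,\dots,c_n]/(c_1^3,\dots,c_n^3),\qquad |u_i|=2,\quad |c_i|=-4.$$
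The $u_i$ act by the principal action and the $c_i$ by cap product. Since the cover is functorial, $\cE(X^n)$ acts semilinearly on this module, through signed permutations of the $u_i$ and of the $c_i$. Divide by the $\IQ[u_1,\dots,u_n]$-torsion submodule. By the K\"unneth formula and Poincar\'e duality for $C^n$, the quotient is the free $R$-module on
$$\omega=\zeta_1\times\dots\times\zeta_n\times[C^n].$$

Thus $f_*\omega=\delta(f)\,\omega$ for a unit $\delta(f)\in R$ of degree zero, and $\delta(fg)=\delta(f)\cdot f(\delta(g))$. Every monomial of degree zero other than $1$ is nilpotent. We may therefore divide $\delta(f)$ by its constant term and take the logarithm $L(f)$. It satisfies $L(fg)=L(f)+f(L(g))$.

For $1\leq j\leq n$, let $\lambda_j(f)$ be the sum of the coefficients in $L(f)$ of the monomials
$$u_i^{4j}\prod_{k\in K}c_k^2,\qquad 1\leq i\leq n,\quad K\subset\{1,\dots,n\},\quad |K|=j.$$
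Signed permutations permute these monomials without signs. So $\lambda_j:\cE(X^n)\to\IQ$ is a homomorphism. For $f\in\cE(X^{n-1})$ the element $\delta(f\times\id)=\delta(f)$ does not involve $c_n$. Hence $\lambda_n$ vanishes on the image of $\sigma$.

It remains to show that $\lambda_1,\dots,\lambda_n$ are linearly independent. The space $\tilde W$ is rationally equivalent to the homotopy fiber of $W\to S^3$, which is the suspension $(\Omega S^3)_+\wedge S^5$. Its rational Hurewicz map is therefore surjective. Choose $\beta\in\pi_{8j+5}(\tilde W)=\pi_{8j+5}(W)$ with Hurewicz image $a\,u^{4j}\zeta$, where $a\neq0$. The element $(0,\beta)$ of
$$\pi_{8j}(\map_*(W,W),\id)\cong\pi_{8j+3}(W)\oplus\pi_{8j+5}(W)$$
gives a map $\Phi:S^{8j}\times W\to W$. On $S^{8j}\times S^5$ this map differs from the projection to $S^5$ by $\beta$ on the top cell. Its lift $S^{8j}\times\tilde W\to\tilde W$ therefore sends $[S^{8j}]\times\zeta$ to $\pm a\,u^{4j}\zeta$.

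Let $q:C^j\to S^{8j}$ be the collapse onto the top cell. Define $f_j\in\cE(X^n)$ by replacing the coordinate $w_1\in W$ with $\Phi(q(y_1,\dots,y_j),w_1)$, where $y_k$ is the $k$-th coordinate in $C$. All other coordinates are left unchanged. Then
$$\delta(f_j)=1\pm a\,u_1^{4j}c_1^2\cdots c_j^2,\qquad L(f_j)=\pm a\,u_1^{4j}c_1^2\cdots c_j^2.$$
So $\lambda_l(f_j)\neq0$ exactly when $l=j$. Since $H_1(B\aut(X^n))=H_1(\cE(X^n))$, both assertions follow.
\end{proof}

\end{document}
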